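\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=3.5cm,bottom=3cm,left=3.4cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\kb}{\bar{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{Reocurrence over geometric global fields via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gambardella's Reocurrence Theorem for function fields of curves over $\CC(\!(t)\!)$ and for finite extensions of $\CC(\!(x,y)\!)$. The decomposition group of a place is read off from finitely many traces, and no implicit function theorem is used. The same argument proves the local form of the theorem over any henselian base field, and removes the hypothesis on absolute Galois groups from its finer version.
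\end{abstract}

\section{Introduction}

In a finite Galois extension of number fields, the decomposition group of an unramified place appears again at infinitely many other places. This follows from Chebotarev's Theorem, and statements of this kind are used in the study of weak approximation for homogeneous spaces \cite{DLN}. With such applications in view, Gambardella \cite{Gam} established the same property when the base field $K$ is
\begin{itemize}
\item[(a)] the function field of a smooth projective curve $C$ over $\CC(\!(t)\!)$, or
\item[(b)] a finite extension of $\CC(\!(x,y)\!)$.
\end{itemize}
In case (b), the role of $C$ is played by the punctured spectrum of the integral closure of $\CC[\![x,y]\!]$ in $K$. In both cases, $C^{(1)}$ stands for the set of closed points of $C$, seen as places of $K$.

\begin{thmx}[{\cite[Theorem A]{Gam}}]\label{thm A}
Let $K$ be of type (a) or (b), and let $L/K$ be a finite Galois extension with group $G$. If $v_0\in C^{(1)}$ is unramified in $L/K$, then infinitely many $v\in C^{(1)}$ have a decomposition group conjugate in $G$ to that of $v_0$.
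\end{thmx}

Gambardella deduces this from a local statement, valid over more general base fields: the decomposition group is constant, up to conjugation, on a neighbourhood of $v_0$ in $C(k(v_0))$. The purpose of this article is to give a simpler proof of both statements. The local one is Theorem \ref{thm local} below, and Theorem \ref{thm A} is contained in Theorem \ref{thm infinite}.

The proof in \cite{Gam} starts from the implicit function theorem for henselian fields \cite[Proposition 3.1.4]{GGMB} and extends it to certain schemes that are not of finite type. It then controls residue degrees by means of Weil restrictions, and treats separately the two halves of the tower given by the decomposition field. A further use of the implicit function theorem shows that the neighbourhood is infinite.

We replace all these steps by one computation (Proposition \ref{prop trace}). Take a function $e$ that equals $1$ at a point of a fibre and $0$ at the other points. Its characteristic polynomial shows that, modulo the maximal ideal of the valuation ring, $e$ also singles out one point in each nearby fibre. A symmetry $\sigma$ of the fibre fixes that point exactly when
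\[
\Tr(e\cdot\sigma e)\equiv 1 .
\]
The left-hand side is a function on the base, so the condition is locally constant. The base need not be of finite type, and therefore the computation is the same for types (a) and (b).

Proposition \ref{prop trace} is a form of Krasner's lemma, and the underlying principle, that a unique nearby root inherits the symmetries of the original root, is Krasner's; see \cite{Bri} for polynomials. For finite \'etale morphisms of varieties, local constancy of the fibres is known over local fields (\cite[Proposition 3.5.74]{Poo}, \cite[\S3.1]{Phi}) and over large fields \cite[Proposition 6.1]{Wal}. These results do not cover type (b). Philip's proof uses that such morphisms are open and closed on rational points. Walsberg's, which is the closest to ours, builds on an inverse function theorem and lets the Galois group act on disjoint neighbourhoods of the points of a fibre. Traces of a similar shape serve to recognise Frobenius elements in \cite[\S5]{DD}. Finally, the idea of obtaining infinitely many places by varying the value of a uniformizer is taken from \cite{Gam}, see also \cite[Proposition 2.6]{CTH}. Our contribution is the trace argument and its use for both halves of the theorem. None of the results in this paragraph is used in the proofs.

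\subsection*{Organization of the article}
Section \ref{sec trace} contains the trace computation. In Section \ref{sec reocurrence} we apply it twice, to the cover of $C$ defined by $L$ and to the map defined by a uniformizer. This proves the two forms of the Reocurrence Theorem. Subsection \ref{sec finer}, which is not needed for them, shows that the finer version \cite[Theorem 3.11]{Gam} holds unconditionally. We do not revisit the application to weak approximation given in \cite{Gam}.

\subsection*{Notation and conventions}
\noindent\textbf{Fields:} For a field $k$ we fix an algebraic closure $\kb$ and put $\Gamma_k=\Aut(\kb/k)$. Valuations may have any rank. A valued field $k$ is \emph{henselian} if its valuation has a unique extension $|\cdot|$ to $\kb$ \cite[\S4.1]{EP}. The group $\Gamma_k$ then preserves $|\cdot|$, and this is our only use of henselianity. For $a,b\in\kb$ we write $a\equiv b$ if $|a-b|<1$.

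\vspace{1ex}\noindent\textbf{Points:} Let $R$ be an algebra over a henselian field $k$, let $X=\Spec R$, and let $k\subseteq\ell\subseteq\kb$ be a field. The set $X(\ell)=\Hom_k(R,\ell)$ carries the coarsest topology making $P\mapsto P(r)$ continuous for each $r\in R$. For a non-affine scheme one glues; this is the topology of \cite[\S2]{Gam}. Every $f=\sum r_i\otimes a_i\in R\otimes_k\kb$ defines a continuous function $f(P)=\sum a_iP(r_i)$ from $X(\ell)$ to $\kb$.

\vspace{1ex}\noindent\textbf{Places:} We write $k(v)$ for the residue field at $v$. As usual, ``unramified'' includes separability of the residue extension. If a group $G$ acts on a ring, $G_w$ is the stabilizer of the prime $w$. For a Galois extension, $G_v$ means $G_w$ for some $w$ above $v$, and is defined up to conjugation.

\section{A trace criterion over henselian fields}\label{sec trace}

Let $k$ be a henselian valued field and $R$ a $k$-algebra. Let $B$ be an $R$-algebra that is locally free of finite rank $n$ as a module, and let $G$ be a finite group acting on $B$ by $R$-automorphisms. Put $X=\Spec R$ and $Y=\Spec B$.

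The points $Q\in Y(\kb)$ above a point $P\in X(\kb)$ correspond to the local factors of the finite $\kb$-algebra $B\otimes_{R,P}\kb$. The dimension $m_Q$ of the factor is the \emph{multiplicity} of $Q$. Multiplication by $b\in B\otimes_k\kb$ has a characteristic polynomial $\chi_b$ and a trace $\Tr(b)$ over $R\otimes_k\kb$. They commute with base change, and $b-b(Q)$ is nilpotent in the factor at $Q$. Hence their values at $P$ are
\begin{equation}\label{eq char}
\chi_b(P)=\prod_{Q\mapsto P}\bigl(T-b(Q)\bigr)^{m_Q},
\qquad
\Tr(b)(P)=\sum_{Q\mapsto P}m_Q\,b(Q).
\end{equation}

An element $\sigma=(\gamma,g)$ of $\Gamma_k\times G$ acts on $Y(\kb)$ by $\sigma Q=\gamma\circ Q\circ g^{-1}$, and on $B\otimes_k\kb$ by $g\otimes\gamma$. It sends the points above $P$ to the points above $\gamma P$, and
\begin{equation}\label{eq action}
(\sigma b)(Q)=\gamma\bigl(b(\sigma^{-1}Q)\bigr).
\end{equation}
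We denote by $S_Q\subseteq\Gamma_k\times G$ the stabilizer of $Q$.

\begin{lemma}\label{lemma stab}
Let $Q\in Y(\kb)$ have kernel $w$. The image of $S_Q$ in $G$ is $G_w$.
\end{lemma}

\begin{proof}
The kernel of $(\gamma,g)Q$ is $gw$, which gives one inclusion. If $gw=w$, then $Q\circ g^{-1}$ and $Q$ define two $k$-embeddings of the field $B/w$ in $\kb$, so they differ by an element of $\Gamma_k$.
\end{proof}

\begin{prop}\label{prop trace}
Let $Q_0\in Y(\kb)$ be a point of multiplicity one, lying above $P_0\in X(\kb)$. Assume that $\ell=P_0(R)$ is finite over $k$. Then $P_0$ has an open neighbourhood $U$ in $X(\ell)$ such that above every $P\in U$ there is a point $Q\in Y(\kb)$ with $S_Q=S_{Q_0}$.
\end{prop}

\begin{proof}
The points of $Y(\kb)$ above the $\Gamma_k$-conjugates of $P_0$ form a finite set, stable under $\Gamma_k\times G$. By the Chinese remainder theorem, some $e\in B\otimes_k\kb$ equals $1$ at $Q_0$ and $0$ at the other points of this set. For $\sigma\in\Gamma_k\times G$ put $t_\sigma=\Tr(e\cdot\sigma e)$. By \eqref{eq char} and \eqref{eq action},
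\begin{equation}\label{eq P0}
\chi_e(P_0)=T^{n-1}(T-1),
\qquad
t_\sigma(P_0)=(\sigma e)(Q_0)=
\begin{cases}1&\text{if }\sigma\in S_{Q_0},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
There are only finitely many functions $t_\sigma$, because $G$ is finite and each element of $\kb$ has finitely many conjugates. Thus the set
\[
U=\{P\in X(\ell)\ :\ \chi_e(P)\equiv\chi_e(P_0)\ \text{ and }\ t_\sigma(P)\equiv t_\sigma(P_0)\text{ for all }\sigma\},
\]
where the first congruence is coefficientwise, is an open neighbourhood of $P_0$.

Let $P\in U$. The monic polynomial $\chi_e(P)$ has its coefficients, hence its roots, in the valuation ring of $\kb$, and it reduces to $T^{n-1}(T-1)$. By \eqref{eq char}, there is a point $Q$ above $P$ with $m_Q=1$ and $e(Q)\equiv1$, while $e\equiv0$ at the other points above $P$.

Let $\sigma=(\gamma,g)$ be such that $\gamma P=P$. Then $\sigma$ permutes the points above $P$. As $\gamma$ preserves $|\cdot|$, formula \eqref{eq action} shows that $\sigma e\equiv1$ at $\sigma Q$ and $\sigma e\equiv0$ at the other points above $P$. So \eqref{eq char} gives
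\begin{equation}\label{eq P}
t_\sigma(P)\equiv
\begin{cases}1&\text{if }\sigma\in S_{Q},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Since $t_\sigma(P)\equiv t_\sigma(P_0)$, comparing \eqref{eq P0} with \eqref{eq P} shows that $\sigma\in S_Q$ if and only if $\sigma\in S_{Q_0}$.

If instead $\gamma P\ne P$, then $\gamma$ does not fix $\ell$ pointwise, so $\gamma P_0\neq P_0$, and $\sigma$ lies in neither stabilizer.
\end{proof}

\section{Reocurrence}\label{sec reocurrence}

From now on we work in the generality of \cite[\S3]{Gam}, so the two types have the following wider meaning.
\begin{itemize}
\item[(a)] $k$ is any henselian valued field, $C$ is a smooth projective curve over $k$, and $K$ is its function field.
\item[(b)] $k_0$ is a perfect field, $K$ is finite over $k_0(\!(x,y)\!)$, and $A$ is the integral closure of $k_0[\![x,y]\!]$ in $K$. We put $k=k_0(\!(x)\!)$, with its $x$-adic valuation, and $C=\Spec A[x^{-1}]$.
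\end{itemize}
In case (b), the ring $A$ is a complete normal local domain of dimension two, finite over $k_0[\![x,y]\!]$; let $\m$ be its maximal ideal. In both cases $C$ is a Dedekind $k$-scheme whose closed points have residue fields finite over $k$.

We fix a finite Galois extension $L/K$ with group $G$, a place $v_0\in C^{(1)}$ unramified in $L/K$, and a place $w_0$ of $L$ above $v_0$. We also fix a $k$-embedding $k(w_0)\subseteq\kb$.

\begin{thm}[{\cite[Theorem 3.1]{Gam}}]\label{thm local}
The groups $G_v$ and $G_{v_0}$ are conjugate in $G$ for all $v$ in some open neighbourhood of $v_0$ in $C(k(v_0))$.
\end{thm}

\begin{proof}
Let $X=\Spec R$ be an affine open subset of $C$ containing $v_0$, and let $B$ be the integral closure of $R$ in $L$. As $R$ is Dedekind and $L/K$ is separable, $B$ is finite and locally free over $R$. The point $Q_0\colon B\to k(w_0)\subseteq\kb$ has multiplicity one, since $v_0$ is unramified. Apply Proposition \ref{prop trace}, with $\ell=k(v_0)$. Above each $v\in U$ we get a point $Q$ with $S_Q=S_{Q_0}$. Its kernel $w$ is a place above $v$, and $G_w=G_{w_0}$ by Lemma \ref{lemma stab}.
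\end{proof}

To get infinitely many places, we apply the same proposition over a base on which rational points can be written down.

\begin{thm}\label{thm infinite}
Assume that the valuation of $k$ is non-trivial and that $k(v_0)/k$ is separable. Then $G_v$ is conjugate to $G_{v_0}$ for infinitely many $v\in C^{(1)}$.
\end{thm}

\begin{proof}
We first choose a uniformizer $\pi\in K$ at $v_0$ and a Dedekind ring $R\subseteq K$ containing it.
\begin{itemize}
\item[(a)] Take any uniformizer $\pi$, and put $R=k[\pi]$.
\item[(b)] Let $\p\subset A$ be the height one prime given by $v_0$, so that $x\notin\p$. By prime avoidance, there is $\pi\in\p\setminus\p^2A_\p$ lying in no minimal prime over $xA$. Then $x,\pi$ is a system of parameters of $A$. Since $A$ is complete, it is finite over the power series ring $k_0[\![x,\pi]\!]$ (see \cite[Theorem 8.4]{Mat}). Put $R=k_0[\![x,\pi]\!][x^{-1}]$.
\end{itemize}
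In both cases, substituting a small $a\in k$ for $\pi$ defines a $k$-point $P_a\colon R\to k$, and $P_a$ tends to $P_0$ as $a$ tends to $0$.

The integral closure $B$ of $R$ in $L$ is finite and torsion-free over $R$, hence locally free. The group $G$ acts on it by $R$-automorphisms, and its maximal ideals are places of $L$ above points of $C^{(1)}$. One of them is $w_0$, which gives a point $Q_0\colon B\to k(w_0)\subseteq\kb$ above $P_0$. As $v_0$ is unramified, $\pi$ is a uniformizer at $w_0$. So the local factor of $B/\pi B$ at $w_0$ is the field $k(w_0)$, which is separable over $k$. Thus $Q_0$ has multiplicity one.

Apply Proposition \ref{prop trace}, with $\ell=k$. For every small enough $a\in k$, we get a point $Q$ above $P_a$ with $S_Q=S_{Q_0}$. By Lemma \ref{lemma stab}, its kernel has decomposition group $G_{w_0}$. The place $v_a\in C^{(1)}$ below this kernel is a zero of $\pi-a$, so the places $v_a$ are pairwise distinct. There are infinitely many of them because the valuation of $k$ is non-trivial.
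\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
In case (b), the elements $x$ and $y$ do not both vanish at $v_0$, so by symmetry we may assume that $x$ does not. The characteristic is zero, and Theorem \ref{thm infinite} applies.
\end{proof}

\begin{rmk}
The separability hypothesis in Theorem \ref{thm infinite} can be dropped. Suppose that the characteristic is $p>0$. For type (a), a finite purely inseparable extension of $k$ makes the hypothesis true, and it changes neither the set of places nor the decomposition groups. For type (b), the field $E=k(v_0)$ satisfies $[E:E^p]=p$ and is generated by the image of $\m$. Choose $x'\in\m$ whose image is not in $E^p$. Then $E=E^p(x')$, so $E$ is separable over $k_0(\!(x')\!)$. Now run the proof with $x'$ in place of $x$, and discard the finitely many places at which $x$ vanishes.
\end{rmk}

\subsection{Finer reocurrence}\label{sec finer}

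So far we have only used the image of $S_Q$ in $G$. The whole group $S_Q$ is a substitute for the Frobenius element, and it yields a finer result. For $v\in C^{(1)}$, let $K_v$ be the completion of $K$ at $v$. Let $f_v\colon\Gamma_{K_v}\to G$ be the homomorphism defined by $L/K$, which is unique up to conjugation in $G$.

\begin{thm}\label{thm finer}
In Theorems \ref{thm local} and \ref{thm infinite}, the conclusion on $v$ can be strengthened as follows: $v$ is unramified in $L/K$, and there is an isomorphism $\phi\colon\Gamma_{K_{v_0}}\to\Gamma_{K_v}$ such that $f_v\circ\phi$ and $f_{v_0}$ are conjugate by an element of $G$.
\end{thm}

\begin{proof}
Both proofs provide a point $Q$ with $S_Q=S_{Q_0}$ whose kernel $w$ lies above $v$. We use $Q$ to embed $k(w)$ in $\kb$. The inertia group of $w$ is $\{g:(1,g)\in S_Q\}$. It therefore equals that of $w_0$, and $v$ is unramified. It follows that $S_Q$ is the graph of the restriction map
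\[
\rho\colon\Gamma_{k(v)}\longrightarrow\Gal\bigl(k(w)/k(v)\bigr)=G_w\subseteq G,
\]
and that $f_v$ is, up to conjugation, the composite of $\rho$ with the projection $\Gamma_{K_v}\to\Gamma_{k(v)}$. The same description holds for $v_0$.

The equality $S_Q=S_{Q_0}$ now says that $\Gamma_{k(v)}=\Gamma_{k(v_0)}$ inside $\Gamma_k$, and that the two maps $\rho$ agree. In particular, the compositum $M$ of $k(v)$ and $k(v_0)$ is finite and purely inseparable over each of them. Cohen's structure theorem gives $K_v\simeq k(v)(\!(s)\!)$ and $K_{v_0}\simeq k(v_0)(\!(s)\!)$, compatibly with the residue fields. The field $M(\!(s)\!)$ is purely inseparable over both. This identifies $\Gamma_{K_v}$ and $\Gamma_{K_{v_0}}$ with $\Gamma_{M(\!(s)\!)}$, compatibly with the projections to $\Gamma_{k(v)}=\Gamma_{k(v_0)}$, and gives $\phi$.
\end{proof}

In \cite[Theorem 3.11]{Gam}, the isomorphism $\phi$ is obtained under the assumption that the absolute Galois group of $k$ has ``enough automorphisms'', and the case of curves over $p$-adic fields is left open. Theorem \ref{thm finer} includes that case.

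\begin{thebibliography}{GGMB14}

\bibitem[Bri06]{Bri}
D.~Brink. New light on Hensel's lemma. \emph{Expo. Math.} 24 (2006), 291--306.

\bibitem[CTH15]{CTH}
J.-L.~Colliot-Th\'el\`ene and D.~Harari. Dualit\'e et principe local-global pour les tores sur une courbe au-dessus de $\CC(\!(t)\!)$. \emph{Proc. Lond. Math. Soc.} 110 (2015), 1475--1516.

\bibitem[DD13]{DD}
T.~Dokchitser and V.~Dokchitser. Identifying Frobenius elements in Galois groups. \emph{Algebra Number Theory} 7 (2013), 1325--1352.

\bibitem[DLN17]{DLN}
C.~Demarche, G.~Lucchini Arteche and D.~Neftin. The Grunwald problem and approximation properties for homogeneous spaces. \emph{Ann. Inst. Fourier} 67 (2017), 1009--1033.

\bibitem[EP05]{EP}
A.~J.~Engler and A.~Prestel. \emph{Valued fields}. Springer, 2005.

\bibitem[Gam23]{Gam}
F.~Gambardella. Reocurrence and weak approximation over geometric global fields. arXiv:2310.02788, 2023.

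\bibitem[GGMB14]{GGMB}
O.~Gabber, P.~Gille and L.~Moret-Bailly. Fibr\'es principaux sur les corps valu\'es hens\'eliens. \emph{Algebr. Geom.} 1 (2014), 573--612.

\bibitem[Mat89]{Mat}
H.~Matsumura. \emph{Commutative ring theory}. Cambridge University Press, 1989.

\bibitem[Phi21]{Phi}
S.~Philip. On the semi-stability degree for abelian varieties. arXiv:2107.13613, 2021.

\bibitem[Poo17]{Poo}
B.~Poonen. \emph{Rational points on varieties}. Graduate Studies in Mathematics 186, American Mathematical Society, 2017.

\bibitem[Wal25]{Wal}
E.~Walsberg. Nash maps over large fields. arXiv:2508.10884, 2025.

\end{thebibliography}

\end{document}
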